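\documentclass[aps,prl,reprint,amsfonts,amssymb,amsmath]{revtex4-1}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\partial}
\newcommand{\vx}{\vec x}
\newcommand{\vX}{\vec X}
\newcommand{\vV}{\vec V}
\newcommand{\vB}{\vec B}
\newcommand{\vQ}{\vec Q}
\newcommand{\vU}{\vec U}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Drift of scroll waves caused by thickness features of arbitrary contrast:\\ asymptotic theory for weakly twisted media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The drift of a scroll wave near a sharp change of layer thickness is known to first order in the relative size of the change. We derive a drift law that requires neither small contrast nor a layer thinner than the vortex core. It applies to features of any shape in oscillatory media with weak twist, including the complex Ginzburg-Landau equation. For a step of any height the velocity is obtained in closed form. The step binds the scroll on its thin side if and only if one integral over the core is less than $1/2$, and the speed saturates as the height ratio grows. Under the same condition, every ridge and every circular bulge binds the scroll.
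\end{abstract}
\maketitle

Scroll waves in a layer of active medium respond to the shape of the layer. Filament tension moves them along smooth thickness gradients~\cite{BHZ}, and abrupt changes of wall thickness can anchor them in the atria~\cite{Yam}. Biktasheva, Dierckx and Biktashev~\cite{BDB} described the effect of abrupt changes by two expansions, one in the thickness and one in the contrast $\epsilon=\ln(H_+/H_-)$. With response functions computed for two models, they found that a scroll settles on the thin side of a step and travels along it at a speed proportional to $\epsilon$. Experiments confirmed both predictions, even in layers about a wavelength thick~\cite{Ke}. That theory does not say what happens at finite contrast, or which property of the medium makes a step bind the scroll.

This Letter answers both questions for oscillatory media with small twist $q$. Here the phase equation is linearized by the Cole-Hopf substitution, a classical tool for spirals and their interactions~\cite{Hagan,Bik89,PN}. The closest results are those of Aguareles, Chapman and Witelski~\cite{ACW10,ACW20}, whose matching scheme we follow. For a uniform medium with no-flux walls, they expressed the velocity at order $q$ through a Green's function. Interaction with walls and other spirals has also been treated by solvability conditions~\cite{AKW,DeC}. We allow an arbitrary thickness profile and go on to order $q^2$. This order is essential, because at order $q$ a scroll moves parallel to a step at every distance. The drift law is derived by formal matched asymptotics. Statements (A) and (B) below, about its solutions, are proved. All derivations are in the Supplementary material.

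Consider the two-component reaction-diffusion system
\begin{equation}\label{pde}
(1-\ii b)\psi_t=\nabla^2\psi+\left[1-|\psi|^2+\ii q\,\Omega(|\psi|^2)\right]\psi ,
\end{equation}
where $b$ is real and fixed, $0<q\ll1$, and $\Omega$ is smooth and real with $\Omega(1)=0$, $\Omega'(1)=-1$. The choice $\Omega=1-|\psi|^2$ is the rescaled complex Ginzburg-Landau equation (CGLE) with dispersion coefficients $b,c$ and $q=(c-b)/(1+bc)$. Let $f_0(r)\e^{\ii\theta}$ be the vortex at $q=0$, and put
\begin{equation}\label{sigma}
\sigma=\int_0^\infty f_0^2\left[\Omega(f_0^2)-1+f_0^2\right]r\,\dd r .
\end{equation}
For the CGLE, $\sigma=0$. We assume that the straight scroll in a flat layer is stable, and take its charge to be $+1$. The other chirality follows by reflection.

A scroll senses its surroundings up to a screening length $1/k\propto\e^{\pi/2q}$. We measure horizontal distances in units of $1/k$ and time in units of $1/k^2$. The layer $0<z<H(\vx)$ has no-flux boundaries. The profile $H$ is piecewise smooth, independent of $q$, and lies between two arbitrary positive constants. The filament is at a point $\vX=(X,Y)$ inside a flat terrace, so there is no local thickness gradient for tension to act on. Only ratios of $H$ enter the result, and we divide $H$ by its value on this terrace.

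Let $\Delta_H=H^{-1}\nabla\cdot H\nabla$, and let $G(\vx;\vX)$ be the decaying solution of
\begin{equation}\label{green}
(\lambda-\Delta_H)G=2\pi\delta(\vx-\vX),\qquad\lambda=\kappa^2 .
\end{equation}
Write $G=K_0(\kappa R)+g(\vx;\vX)$, where $(R,\theta)$ are polar coordinates about $\vX$ and $K_n$, $I_n$ denote modified Bessel functions. Define $\kappa(\vX)$ and $\vB(\vX)$ by
\begin{equation}\label{eig}
\ln\kappa=g(\vX;\vX),\qquad \vB=\nabla_{x}\,g(\vx;\vX)\big|_{\vx=\vX}.
\end{equation}
With $J$ the rotation by $+\pi/2$, the drift law is
\begin{multline}\label{law}
\frac{\dd\vX}{\dd t}=-2qJ\vB+q^2(1+2\sigma)\vB\\
+\frac{q^2}{\pi}J\!\int\! HF\,\nabla_{X}G\,\dd^2x+\OO(q^3),
\end{multline}
where
\begin{equation}\label{F}
F=\lambda_1G-2J\vB\cdot\nabla_XG-2\nabla\theta\cdot\nabla G-G\Delta_H\theta .
\end{equation}
Here $\nabla_X$ is taken at fixed $\lambda$, and the constant $\lambda_1$ is fixed by $\int HFG\,\dd^2x=0$. The law does not depend on $b$, and the kinetics enters only through $q$ and $\sigma$.

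The scroll frequency is $\lambda/q$ to leading order, and $\vB$ points along $\nabla\lambda$. The first term of (\ref{law}) therefore carries the scroll along level curves of its own frequency. The second-order terms select among these curves.

Suppose that $H$ is even in $y$, that $Y=0$, and that the ray $\vx=(X+\tau,0)$, $\tau\ge0$, stays on the terrace. Then $\vB=(B,0)$. With $\Gamma(\tau)=\p_y\p_Yg$ on the ray, Eq.~(\ref{law}) reduces to $\dot Y=-2qB$ and
\begin{multline}\label{mirror}
\dot X=-q^2B\left[1-2\sigma+4\p_\lambda\Gamma(0)\right]\\
-2q^2\int_0^\infty\left[G\,\Gamma-K_0(\kappa\tau)\,g_{yy}\right]\dd\tau .
\end{multline}

Our first application is a step at $x=0$, with the scroll at $X=d>0$. Let $\rho$ be the thickness beyond the step divided by the thickness at the scroll, and set
\[
\beta=\frac{1-\rho}{1+\rho},\qquad \xi=2\kappa d .
\]
The scroll is on the thin side when $\beta<0$. A single image of strength $\beta$ solves (\ref{green}), so $\kappa=\exp[\beta K_0(\xi)]$. All the integrals can be evaluated:
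\begin{align}
\dot Y&=2q\beta\kappa K_1,\label{stepY}\\
\dot d&=q^2\beta\kappa\Big\{(1-2\sigma)K_1-\frac{4K_0}{\xi}\nonumber\\
&\qquad\quad-2\beta\left[2K_0K_1-\xi(K_1^2-K_0^2)\right]\Big\},\label{stepX}
\end{align}
with $K_n=K_n(\xi)$. We call a trajectory with constant $d$ a lane.

(A) \emph{For every height ratio, Eq.~(\ref{stepX}) has an attracting lane on the thin side if and only if $\sigma<1/2$. If $\sigma\ge1/2$, a scroll on the thin side is repelled at all distances. For the CGLE there is exactly one lane on each side. The one on the thin side attracts all trajectories on that side, and the one on the thick side repels.}

It follows that tension does not determine whether a step binds. The media with $b=0$ and $\Omega=(1-|\psi|^2)+\nu(1-|\psi|^2)^2$ all have unit tension, since their diffusion matrix is the identity. Yet $\sigma$ takes every real value as $\nu$ varies.

At small contrast $|\beta|\approx|\epsilon|/2$, and (\ref{stepY},\ref{stepX}) reduce to the law of~\cite{BDB}, with its force now in closed form. At finite contrast the speed is $v=2q\kappa K_1(\xi^*)\tanh(|\epsilon|/2)$, where $\xi^*$ marks the lane. It stays bounded as $|\epsilon|\to\infty$. Table~\ref{tab} shows that in the CGLE the logarithmic law is still accurate to a few percent at a ratio of $4$, and overestimates the speed at larger ratios.

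\begin{table}[t]
\begin{tabular}{|l|c|c|c|c|c|}\hline
Height ratio $\rho$ & $\to1$ & 2 & 4 & 10 & $\to\infty$\\\hline
$\xi^*$ & 3.53 & 3.47 & 3.42 & 3.37 & 3.33\\
Distance $d^*$ & 1.76 & 1.75 & 1.73 & 1.72 & 1.70\\
$v/q$, Eq.~(\ref{stepY}) & $0.0215\ln\rho$ & 0.015 & 0.029 & 0.042 & 0.053\\
$v/q$, linear theory & $0.0215\ln\rho$ & 0.015 & 0.030 & 0.050 & $\infty$\\\hline
\end{tabular}
\caption{The attracting lane in the CGLE, evaluated from (\ref{stepY},\ref{stepX}) with tabulated Bessel functions.}\label{tab}
\end{table}

The limit $\beta\to1$ is a no-flux wall, equivalent to a pair of opposite spirals. For the CGLE, Eq.~(\ref{stepX}) then gives attraction at short range and repulsion at long range. This agrees with the long-range repulsion reported in~\cite{AKW}, but not with the remark in~\cite{ACW10} that the radial velocity keeps one sign. The sign at long range is set by the part of (\ref{stepX}) linear in $\beta$, which we confirm by a separate response function calculation.

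Next, let $H=\rho>1$ on a strip (a ridge) or on a disk (a bulge), with the scroll outside. In both cases $g$ is known explicitly, and (\ref{mirror}) gives the velocity normal to the edge.

(B) \emph{Let $\sigma<1/2$. Then Eq.~(\ref{mirror}) has an attracting lane on each side of every ridge, and an attracting circular orbit around every bulge, whatever their size and height.}

The two terms of (\ref{mirror}) show the mechanism. A thick region lowers the frequency of a nearby scroll. Far away the first term dominates and moves the scroll towards lower frequency, that is, towards the thick region. Near the edge the integral dominates and pushes it back.

For the CGLE and a bulge of radius $a\to0$ at fixed $\rho$, the distance $\ell$ from the bulge centre obeys
\begin{multline}\label{small}
\dot\ell=-\tfrac12q^2a^2(\rho-1)K_0(\ell)K_1(\ell)\\
\times\left[1-\frac2\eta+\frac{2}{\rho+1}\left(1-\frac{\eta+4}{\ell^2}\right)\right],
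\end{multline}
where $\eta(\ell)=\ell K_1(\ell)/K_0(\ell)$. There is exactly one orbit. Its radius tends to $2.30$ as $\rho\to1$ and to $1.55$ as $\rho\to\infty$. In linear theory~\cite{BDB,BBB}, the radius does not depend on the strength of the perturbation.

For small features, finite contrast can also be treated with arbitrary kinetics, including excitable ones, by the standard device of polarization tensors~\cite{AK}; see~\cite{Pazo} for small obstacles. Take the thin-layer equation $\mathbf u_t=\mathbf f(\mathbf u)+\mathbf D\Delta_H\mathbf u$ of~\cite{BDB}, with $H=\rho$ on a set $\omega$ and $H=1$ elsewhere. Let $\mathbf U$ be the spiral, and let its response function $\mathbf W$ be such that a perturbation $\mathbf p$ causes the drift $\int\langle\mathbf W^\dagger\mathbf p\rangle\,\dd^2x$, averaged over a rotation~\cite{BBBF}. To leading order in the size of $\omega$,
\begin{multline}\label{general}
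\dot X+\ii\dot Y=(1-\rho)\int_\omega\big\langle\mathbf W^\dagger\mathbf D\nabla^2\mathbf U\\
+\mathcal M_{ij}\,\p_i\mathbf W^\dagger\mathbf D\,\p_j\mathbf U\big\rangle\,\dd^2x .
\end{multline}
Here $\mathcal M_{ij}=2\delta_{ij}/(\rho+1)$ for a small disk, and $\mathcal M=\mathrm{diag}(1/\rho,1)$ for a narrow ridge or ditch along $y$. As $\rho\to1$ this becomes the law of~\cite{BDB}, for $\omega$ of any size. The relative weight $2/(\rho+1)$ is the one found in (\ref{small}).

In conclusion, at weak twist the drift caused by a thickness feature of any shape and contrast follows from one linear Green's function. It gives a sharp criterion for binding to a step, a saturating speed, and orbits whose radius depends on the height of the feature. The price is the restriction to small $q$, where the screening length is large and the drift is slow. The law (\ref{law}) holds at distances from the edge comparable to that length, so it does not describe the filament crossing the edge. Wide features of finite contrast in excitable media remain an open problem.

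\clearpage
\onecolumngrid
\begin{center}{\large\bf Supplementary material}\end{center}

\subsection{Phase asymptotics}

In this subsection and the next we start in the units of (\ref{pde}). With $\psi=f\e^{\ii\phi}$,
\begin{equation}\label{polar}
f_t+bf\phi_t=\nabla^2f-f|\nabla\phi|^2+f(1-f^2),\qquad
f\phi_t-bf_t=f^{-1}\nabla\cdot(f^2\nabla\phi)+qf\,\Omega(f^2).
\end{equation}
Away from the core, gradients are small. To leading order in the gradients, the first equation gives $\Omega\approx1-f^2\approx|\nabla\phi|^2+b\phi_t$. The second becomes $(1-qb)\phi_t=\nabla^2\phi+q|\nabla\phi|^2$, so $h=\e^{q\phi}$ solves a heat equation with no-flux conditions. On the scale $1/k$ the layer has aspect ratio $\OO(k)$. Hence $h$ is independent of $z$ to leading order, and integration across the layer gives
\begin{equation}\label{heat}
(1-qb)h_t=\Delta_Hh,\qquad h|_{\theta+2\pi}=\e^{2\pi q}\,h|_\theta .
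\end{equation}

Within a few thicknesses of a jump of $H$ the field is three-dimensional. There $\nabla\phi=\OO(k/q)$ and time derivatives are of second order in $k$. At first order, (\ref{polar}) gives $\nabla^2(f-1)=2(f-1)$ with no-flux conditions. Thus $f=1$, and then $\phi$ is harmonic. The total flux $H\p_n\phi$ is therefore the same on both sides, while $\phi$ changes by only $\OO(k/q)$. These are the transmission conditions of $\Delta_H$. The errors in (\ref{heat}) on the scale $1/k$ contain a positive power of $k$, so they are smaller than any power of $q$.

\subsection{Core asymptotics}

Near the filament the layer is flat and the solution is independent of $z$. Measure $\vx$ from the filament, which moves with velocity $\vV=\OO(k)$. Put $\zeta=x+\ii y=r\e^{\ii\theta}$ and $V=V_x+\ii V_y$. Up to a uniform phase, $\psi=\psi_0+\psi_1+\dots$, with $\psi_1$ of first order in $k$. The frequency and the acceleration enter at higher orders in $k$.

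Multiplying $f_0''+f_0'/r-f_0/r^2+f_0(1-f_0^2)=0$ by $rf_0$ and integrating shows that the same constant $C$ occurs in
\begin{equation}\label{C}
\int_0^r\Big(f_0'^2+\frac{f_0^2}{r^2}\Big)r\,\dd r=\ln r+C+o(1),\qquad
\int_0^rf_0^2(1-f_0^2)\,r\,\dd r=\ln r+C+o(1),\qquad r\to\infty .
\end{equation}

At zeroth order in $k$, Eq.~(\ref{polar}) gives $(rf^2\phi_r)_r=-qrf^2\Omega$. To first order in $q$, therefore, $r\phi_r\simeq-q(\ln r+C+\sigma)$ at large $r$. For $1\ll r\ll1/k$ the function $h$ is harmonic, and matching selects
\[
h_0=\e^{q\theta}\cos s,\qquad s=q\ln r+s_0,\qquad s_0=q(C+\sigma)+\OO(q^2).
\]
We define $k$ by the identity
\[
s=\frac\pi2+q\Lambda,\qquad \Lambda=\ln\frac R2+\gamma,\qquad R=kr,
\]
where $\gamma$ is Euler's constant. Then $k=2\exp[C+\sigma-\gamma-\pi/2q+\OO(q)]$, and $k/q$ is Hagan's wavenumber~\cite{Hagan}.

At first order in $k$, in the same range of $r$, we have $\nabla^2h_1=-(1-qb)\vV\cdot\nabla h_0$. The homogeneous solutions with the monodromy (\ref{heat}) are $\zeta^{n-\ii q}$, $n\in\mathbb Z$, and their conjugates. The terms that grow linearly are thus
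\begin{equation}\label{h1}
h_1=-\tfrac12(1-qb)(\vV\cdot\vx)\,h_0+\e^{q\theta}\Re\left(\alpha\,\zeta\,\e^{-\ii s}\right),
\end{equation}
with a complex constant $\alpha$. The phase perturbation is
\[
\phi_1=\frac{h_1}{qh_0}=\frac1q\Re\left\{\left[\alpha(1-\ii\tan s)-\tfrac12(1-qb)\bar V\right]\zeta\right\}.
\]
It must stay finite as $q\to0$ at fixed $r$ and $V$. This requires $\alpha=\bar V/2+q\alpha_1+\OO(q^2V)$. Choosing axes in which $V$ is real, we obtain in the limit
\begin{equation}\label{phi1}
\phi_1=\left(\Re\alpha_1+\tfrac12bV\right)x+\left[\tfrac12V(\ln r+C+\sigma)-\Im\alpha_1\right]y .
\end{equation}

The constant $\alpha_1$ follows from the solvability condition at $q=0$, as in~\cite{Neu}. We have $\mathcal L\psi_1=-(1-\ii b)V\p_x\psi_0$. The linearization $\mathcal L$ is symmetric for the product $\Re\int\bar uv$, and $\mathcal L\p_j\psi_0=0$. Green's identity on a disk of large radius $r$ gives
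\[
-V\Re\int(1-\ii b)\,\overline{\p_j\psi_0}\,\p_x\psi_0\,\dd^2x=\oint\p_j\theta\,\Big(\p_r\phi_1+\frac{\phi_1}{r}\Big)r\,\dd\theta+o(1).
\]
By (\ref{C}), $\int|\p_x\psi_0|^2=\pi(\ln r+C)+o(1)$. Also $\Im\int\overline{\p_x\psi_0}\,\p_y\psi_0\to\pi$, the area of the image of $\psi_0$. The cases $j=x$ and $j=y$ become
\[
-\pi V(\ln r+C)=-\pi\left[V(\ln r+C+\sigma+\tfrac12)-2\Im\alpha_1\right],\qquad
\pi bV=2\pi\left(\Re\alpha_1+\tfrac12bV\right).
\]
In arbitrary axes this means
\[
\alpha=\tfrac12\bar V\left[1+\ii q(\sigma+\tfrac12)+\OO(q^2)\right].
\]

We now pass to the scaled units, in which $\vV\cdot\vx$ is unchanged, and take $\vV=\OO(q)$. Substituting $\cos s=-\sin q\Lambda$ and $\e^{-\ii s}=-\ii\e^{-\ii q\Lambda}$ into (\ref{h1}) gives
\[
\frac{h_0+h_1}{q\,\e^{q\theta}}=-\Lambda+\frac\Lambda2\,\vV\cdot\vx+\frac{J\vV\cdot\vx}{2q}+\frac{\sigma+\frac12-\Lambda}{2}\,\vV\cdot\vx+\OO(q^2).
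\]
The terms in $\Lambda\vV\cdot\vx$ cancel. Through first order in $q$, the solution of (\ref{heat}) must therefore satisfy
\begin{equation}\label{match}
h\,\e^{-q\theta}\propto-\Lambda+\vQ\cdot(\vx-\vX)+o(R)\quad(R\to0),\qquad
\vQ=\frac{J\vV}{2q}+\frac{1+2\sigma}{4}\,\vV .
\end{equation}

\subsection{Outer asymptotics}

Write $h=A(t)\,\e^{q\theta}(G+qG_1+\dots)$, with $(1-qb)\dot A/A=\lambda+q\lambda_1+\dots$ and $\vV=q\vU+\dots$. At leading order $G$ solves (\ref{green}), so
\[
G=-\Lambda-\ln\kappa+g(\vX;\vX)+\vB\cdot(\vx-\vX)+o(R).
\]
Comparison with (\ref{match}) gives (\ref{eig}) and $\vU=-2J\vB$.

The operator $\Delta_H$ is self-adjoint with weight $H$. For two points of the terrace, $G$ is therefore symmetric and obeys the resolvent identity
\begin{equation}\label{res}
\int H\,G(\vx;\vX)\,G(\vx;\vX')\,\dd^2x=-2\pi\,\p_\lambda G(\vX;\vX').
\end{equation}
It follows that $\p_\lambda[\ln\kappa-g(\vX;\vX)]=N/2\pi$, where $N=\int HG^2>0$. The bracket tends to $+\infty$ as $\kappa\to\infty$. It tends to $-\infty$ as $\kappa\to0$, since the planar Green's function diverges in that limit. So (\ref{eig}) has exactly one root. This is the only growing mode at leading order, and it dominates after a time $\OO(1)$, short compared with the drift time. Differentiating (\ref{eig}) and using the symmetry of $g$ gives $\nabla\lambda=4\pi\vB/N$. Since $\vU\cdot\vB=0$, we have $\dot\lambda=\OO(q^2)$.

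The terms of order $q$ in (\ref{heat}) are now
\[
(\Delta_H-\lambda)G_1=\lambda_1G+\vU\cdot\nabla_XG-2\nabla\theta\cdot\nabla G-G\Delta_H\theta=F .
\]
At a jump, $H\Delta_H\theta=\nabla H\cdot\nabla\theta$ is a line density, and it multiplies only continuous functions. Near the filament, both $\vU\cdot\nabla_XG$ and $2\nabla\theta\cdot\nabla G$ equal $\vU\cdot(\vx-\vX)/R^2+\OO(1)$. These poles cancel, so $F=\OO(\ln R)$. After absorbing a multiple of $G$ into $A$, the function $G_1$ is continuously differentiable at $\vX$, as (\ref{match}) demands, with
\[
G_1(\vX)=-\frac1{2\pi}\int HFG\,\dd^2x,\qquad \nabla G_1(\vX)=-\frac1{2\pi}\int HF\,\nabla_XG\,\dd^2x .
\]
Condition (\ref{match}) requires $G_1(\vX)=0$, which fixes $\lambda_1$, and $\vQ=\vB+q\nabla G_1(\vX)+\OO(q^2)$. Solving (\ref{match}) for the velocity,
\[
\vV=-2qJ\vQ+\tfrac12q(1+2\sigma)J\vV=-2qJ\vB+q^2\left[(1+2\sigma)\vB-2J\nabla G_1(\vX)\right]+\OO(q^3).
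\]
This is Eq.~(\ref{law}).

\subsection{Drift quadratures}

The relations $K_0'=-K_1$ and $(\xi K_1)'=-\xi K_0$ give
\begin{gather}
\xi(K_1^2-K_0^2)=\int_\xi^\infty(K_0^2+K_1^2)\,\dd u,\qquad
E(\xi)\equiv\int_\xi^\infty K_0K_1\frac{\dd u}{u}=K_0K_1-\xi(K_1^2-K_0^2),\label{E}\\
\int_0^\infty K_0(\tau)\,\frac{K_1(\tau+\xi)}{\tau+\xi}\,\dd\tau=\frac{K_0(\xi)}{\xi}.\label{conv}
\end{gather}
An antiderivative for (\ref{conv}) is $(\tau/\xi)\left[K_0(\tau)K_1(\tau+\xi)-K_1(\tau)K_0(\tau+\xi)\right]$.

\subsubsection{Mirror-symmetric features}

Rescale lengths so that $\kappa=1$. The functions $G$ and $G_X$ are even in $y$, while $G_Y$ is odd. Hence $\lambda_1=0$, $F$ is odd, and $\dot Y$ has no term of order $q^2$. Remove the disk $R<\delta$ and integrate the term with $\Delta_H\theta$ by parts. No boundary term arises, as $\nabla\theta$ is tangent to the circle. This yields
\begin{equation}\label{MT}
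\frac{\dot X}{q^2}=(1+2\sigma)B+\lim_{\delta\to0}\frac{2BM-T}{\pi},\qquad
M=\int_{R>\delta}HG_Y^2\,\dd^2x,\qquad T=\int_{R>\delta}H\,\nabla\theta\cdot\vec\jmath\;\dd^2x,
\end{equation}
where $\vec\jmath=G\nabla G_Y-G_Y\nabla G$.

To find $M$, subtract from (\ref{res}) the same identity for a flat layer, apply $\p_Y\p_{Y'}$, and set $\vX'=\vX$:
\begin{equation}\label{dGamma}
\int\left[HG_Y^2-K_1^2(R)\sin^2\theta\right]\dd^2x=-2\pi\,\p_\lambda\Gamma(0).
\end{equation}
Since $\int_\delta^\infty K_1^2R\,\dd R=K_0(\delta)-\frac12+o(1)$, we get $M/\pi=K_0(\delta)-\frac12-2\p_\lambda\Gamma(0)+o(1)$.

To find $T$, note that $\nabla\cdot(H\vec\jmath\,)=0$. Cut the plane along the ray $\theta=0$, on which $G_Y=0$. The divergence theorem gives
\[
T=2\pi\int_\delta^\infty(K_0+g)\Big(\frac{K_1}{\tau}+\Gamma\Big)\dd\tau-\int_0^{2\pi}\theta\,j_R\,\delta\,\dd\theta .
\]
On the small circle, $G=K_0(R)+g_0+BR\cos\theta+\OO(R^2)$ with $g_0=g(\vX;\vX)$, and $G_Y=K_1(R)\sin\theta+\OO(R)$. Therefore
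\[
j_R=\frac{1-K_0(\delta)-g_0}{\delta^2}\sin\theta-\frac B\delta\sin2\theta+\OO(\ln^2\delta),
\]
and the circle contributes $2\pi[1-K_0(\delta)-g_0]/\delta-\pi B+o(1)$ to $T$.

On the ray, $E(\delta)=[K_0(\delta)-1]/\delta+o(1)$. Using $K_1/\tau=K_0''-K_0$ and $g_{\tau\tau}-g=-g_{yy}$, two integrations by parts give
\[
\int_\delta^\infty g\,\frac{K_1}{\tau}\,\dd\tau=\frac{g_0}{\delta}+B+BK_0(\delta)-\int_0^\infty K_0\,g_{yy}\,\dd\tau+o(1).
\]
Adding these contributions,
\[
T/\pi=B+2BK_0(\delta)+2\int_0^\infty(G\Gamma-K_0g_{yy})\,\dd\tau+o(1).
\]
The terms in $K_0(\delta)$ cancel in (\ref{MT}), and (\ref{mirror}) follows.

\subsubsection{Straight step}

The Green's function is $K_0(\kappa R)+\beta K_0(\kappa R^*)$ for $x>0$ and $(1+\beta)K_0(\kappa R)$ for $x<0$, where $R^*$ is the distance to $(-d,Y)$. It is continuous, and the fluxes match because $1-\beta=\rho(1+\beta)$. On the ray, with $u=\kappa\tau+\xi$,
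\[
g=\beta K_0(u),\qquad \Gamma=-g_{yy}=\beta\kappa^2\frac{K_1(u)}u,\qquad B=-\beta\kappa K_1(\xi),\qquad \p_\lambda\Gamma(0)=-\tfrac12\beta K_0(\xi).
\]
By (\ref{E},\ref{conv}), the integral in (\ref{mirror}) equals $2\beta\kappa K_0(\xi)/\xi+\beta^2\kappa E(\xi)$. This gives (\ref{stepY},\ref{stepX}).

\emph{Proof of (A).} Since $\xi K_1<1$ and $|\beta|<1$, the map $\xi\mapsto d=\frac12\xi\,\e^{-\beta K_0(\xi)}$ is an increasing bijection of $(0,\infty)$. Write
\[
\dot d=q^2\beta\kappa\,\frac{K_0}{\xi}\,P(\xi),\qquad P=(1-2\sigma)\eta-4-2\beta\Psi,\qquad \eta=\frac{\xi K_1}{K_0},\qquad \Psi=\xi K_1+\frac{\xi E}{K_0}.
\]
From (\ref{E}), $0<E<\min(K_0K_1,\,K_0^2/2\xi)$, so $0<\Psi<2\xi K_1<2$. Also $\eta(0)=0$, and by (\ref{E})
\[
\eta'=\frac{\xi(K_1^2-K_0^2)}{K_0^2}>\frac1{K_0^2}\int_\xi^\infty2K_0K_1\,\dd u=1 .
\]
If $\sigma\ge1/2$, then $P<0$ everywhere, so $\dot d>0$ on the thin side. If $\sigma<1/2$, then $P$ is negative near $0$ and tends to $+\infty$. Being analytic, it has an isolated zero where it passes from negative to positive values. For $\beta<0$ this zero is attracting.

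Now let $\sigma=0$. We use the tabulated values $K_0(1.2)=0.3185$, $K_1(1.2)=0.4346$, $K_0(2)=0.1139$ and $K_1(2)=0.1399$.
\begin{itemize}
\item For $\xi\le1.2$, we have $P\le\eta-4+2\Psi=\eta\,(1-2\xi K_1)+2(\xi^2K_2-2)$. Both terms are negative, because $\xi K_1\ge1.2K_1(1.2)>1/2$ and $\xi^2K_2<2$.
\item For $1.2\le\xi\le2$, we have $\eta\le\eta(2)<2.5$ and $2\Psi<2\xi K_1+K_0<1.4$. So again $P<0$.
\item For $\xi\ge2$, we have $\Psi'=-\xi K_0-K_1+(1+\eta)E/K_0$, and the last term lies between $0$ and $K_0/2\xi+K_1/2<K_1$. Hence $|\Psi'|<\xi K_0+K_1<0.37$, and $P'>1-0.74>0$.
\end{itemize}
So $P$ has exactly one zero, and $P'>0$ there. The sign of $\beta$ gives the stated stability. \hfill$\square$

\subsubsection{Ridge and circular bulge}

Let $d$ be the distance to the edge, and note that $\beta<0$. For a ridge of width $w$, a Fourier transform in $y$ gives
\[
g=\int_{-\infty}^{\infty}\frac{\beta(1-\e^{-2\mu w})}{1-\beta^2\e^{-2\mu w}}\,\e^{-\mu(2d+\tau)}\cos p(y-Y)\,\frac{\dd p}{2\mu},\qquad\mu=\sqrt{\kappa^2+p^2},\quad \tau=x-X .
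\]
For a bulge, use polar coordinates $(r,\vartheta)$ about its centre, with the scroll at $(\ell,\vartheta_0)$ and $\ell=a+d$. Graf's addition formula and the transmission conditions give
\begin{equation}\label{disk}
g=-\sum_{m\in\mathbb Z}c_mK_m(\kappa\ell)K_m(\kappa r)\cos m(\vartheta-\vartheta_0),\qquad
c_m=\left.\frac{(\rho-1)I_mI_m'}{\rho K_mI_m'-K_m'I_m}\right|_{\kappa a}>0 .
\end{equation}
On the ray, $\Gamma=-g_{\vartheta\vartheta}/\ell r$ and $g_{yy}=g_r/r+g_{\vartheta\vartheta}/r^2$.

\emph{Proof of (B).} In both geometries the formulas give, term by term, $g<0$, $g_\tau>0$, $\Gamma<0$ and $g_{yy}>0$ on the ray. In particular $B>0$. Since $G>0$, the integrand of (\ref{mirror}) is negative.

As $d\to\infty$, we have $g(\vX;\vX)\to0$ for each $\kappa$, so the root of (\ref{eig}) tends to $1$. For the ridge, the integral concentrates on $p=\OO(d^{-1/2})$. For the bulge, dominated convergence applies, because $K_m/K_0$ decreases to $1$. In both cases $B\sim|g_0|$, the functions $\Gamma$ and $g_{yy}$ are $\OO(B/d)$ uniformly on the ray, and $\p_\lambda\Gamma(0)$ is exponentially small. Thus
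\[
\dot d=-q^2B\,[1-2\sigma+o(1)]<0 .
\]

As $d\to0$, we have $g(\vX;\vX)\to-\infty$ for each $\kappa$, so the root of (\ref{eig}) tends to $0$. Put $L=\ln(1/d)$. We claim that, uniformly for $0\le\tau\le d^{3/4}$,
\begin{equation}\label{near}
-\ln\kappa=-g_0\sim|\beta|L,\qquad B\sim\frac{|\beta|}{2d},\qquad -\Gamma\sim g_{yy}\sim\frac{|\beta|}{(2d+\tau)^2},
\end{equation}
and that $g_Y=\OO(1/d)$ for $R<d$.

For the ridge, expand $g$ into images at distances $2d+2nw$ from the scroll. Their strengths are $\beta$ for $n=0$ and $-(1-\beta^2)\beta^{2n-1}$ for $n\ge1$. The strengths sum to zero, so $\ln\kappa$ cancels and $g=-\beta\ln(2d+\tau)+\OO(1)$. The images with $n\ge1$ give bounded derivatives, and the claim follows. For the bulge, the term $m=0$ tends to zero. Uniformly in $m\ge1$ and $a\le r\le2a$,
\[
c_mK_m(\kappa\ell)K_m(\kappa r)\sim\frac{|\beta|}{2m}\Big(\frac{a^2}{\ell r}\Big)^m\qquad(\kappa\to0),
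\]
and the same holds for the $r$-derivatives. Summing these positive terms, with $1-a^2/\ell r\sim(2d+\tau)/a$, proves the claim.

For $\tau\le d^{3/4}$ we now have $K_0(\kappa\tau)\ge[\frac34+|\beta|-o(1)]L$ and $G\ge K_0(\kappa\tau)+g_0\ge[\frac34-o(1)]L$. Discarding the rest of the ray,
\[
-2\int_0^\infty(G\Gamma-K_0g_{yy})\,\dd\tau\ge\left[3+2|\beta|-o(1)\right]BL .
\]
In (\ref{dGamma}), with $\kappa$ restored, discard the nonnegative terms $HG_Y^2$ for $R>d$ and $g_Y^2$ for $R<d$. The cross term over $R<d$ is $\OO(1)$, because $g_Y=\OO(1/d)$. Hence
\[
4\,\p_\lambda\Gamma(0)\le2K_0(\kappa d)+\OO(1)=\left[2+2|\beta|+o(1)\right]L .
\]
Inserting both bounds in (\ref{mirror}) gives $\dot d\ge q^2BL\,[1-o(1)]>0$.

The analytic function $\dot d$ is thus positive for small $d$ and negative for large $d$, so it has an attracting zero. The tangential speed $2qB$ does not vanish there. \hfill$\square$

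\subsubsection{Small bulge}

As $a\to0$, we have $\kappa\to1$, $c_0\sim(\rho-1)a^2/2$ and $c_{\pm1}\sim c_0/(\rho+1)$. The other modes, and the terms of (\ref{mirror}) quadratic in $g$, are of higher order. For $\sigma=0$ we need $Z[g]=B+2\int_0^\infty K_0(\Gamma-g_{yy})\,\dd\tau$. From (\ref{conv}) and its derivative in $\xi$,
\[
Z[K_0(\ell)K_0(r)]=-K_0K_1+\frac{2K_0^2}{\ell},\qquad
Z[K_1(\ell)K_1(r)\cos(\vartheta-\vartheta_0)]=-K_0K_1+\frac{K_1^2}{\ell}+\frac{4K_0K_1}{\ell^2},
\]
with the right-hand sides evaluated at $\ell$. Then $\dot\ell=-q^2Z[g]$ is Eq.~(\ref{small}). We know that $\eta$ increases, and $(\eta/\ell^2)'=-\Psi/(\ell^3K_0)<0$. So the bracket in (\ref{small}) increases from $-\infty$ to a positive limit and has exactly one zero.

\subsection{Comparison with response functions}

\subsubsection{Low step}

Take $b=0$. The perturbation of~\cite{BDB} adds $\epsilon\,\delta(x)h_x$ to the flat-layer version of (\ref{heat}). The unperturbed field is $h\propto\e^{q\theta}K_{\ii q}(R)$, and the decaying adjoint translation mode is $\e^{(\ii-q)\theta}K_{1+\ii q}(R)$. Its product with $h_x$ is proportional to $\mathcal K=K_{1+\ii q}^2+\e^{2\ii\theta}|K_{1+\ii q}|^2$. Projection on this mode gives
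\[
\dot X+\ii\dot Y=-\epsilon\int_{x=0}\mathcal K\,\dd y\Big/\int\mathcal K\,\dd^2x .
\]
Since $K_{1+\ii q}=K_1+\ii qK_0/R+\OO(q^2)$, Parseval's identity gives $2\pi[K_1(\xi)+2\ii qK_0(\xi)/\xi]+\OO(q^2)$ for the line integral, with $\xi=2d$.

Split the denominator at a radius $r$, in core units, with $r\gg1$ and $s\ll1$. The exterior contributes $2\pi$ times
\[
\frac{R^2}2\left(K_{\ii q}K_{2+\ii q}-K_{1+\ii q}^2\right)\simeq\frac{\ii(1+\ii q)}{q}\,\e^{-\ii s}\cos s+\frac{\e^{-2\ii s}}{2}\simeq\frac\ii q-\frac12+\ln r+C+\sigma .
\]
At this radius the angular mean of $\mathcal K$ is $-1/R^2$. In the core, the adjoint mode is a translation mode of $\psi_0$ to leading order, so the mean continues as $-(f_0'^2+f_0^2/r^2)/k^2$. By (\ref{C}) the core contributes $-2\pi(\ln r+C)$. The denominator is thus $2\pi[\ii/q-\frac12+\sigma+\OO(q)]$, and
\[
\dot X+\ii\dot Y=\epsilon\left\{\ii qK_1+q^2\left[(\tfrac12-\sigma)K_1-2K_0/\xi\right]+\OO(q^3)\right\}.
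\]
This agrees with (\ref{stepY},\ref{stepX}) at first order in $\beta=\epsilon/2$, including the threshold $\sigma=1/2$.

\subsubsection{Small features with arbitrary kinetics}

With $\chi$ the indicator function of $\omega$, the thin-layer equation is exactly
\[
\mathbf u_t-\mathbf f(\mathbf u)-\mathbf D\nabla^2\mathbf u=(\rho-1)\left[\nabla\cdot(\chi\mathbf D\nabla\mathbf u)-\chi\,(\mathbf u_t-\mathbf f(\mathbf u))\right]\equiv\mathbf p .
\]
Let $\omega$ have radius or width $a\to0$. On this scale, $\mathbf D\mathbf u$ solves $\nabla\cdot H\nabla(\mathbf D\mathbf u)=0$ to leading order, with far-field gradient $\mathbf D\nabla\mathbf U$. For a disk or a strip the interior gradient is uniform and equals $\mathcal M\,\mathbf D\nabla\mathbf U$. The field and its time derivative change by $\OO(a)$, so in $\omega$ we have $\mathbf u_t-\mathbf f(\mathbf u)=\mathbf D\nabla^2\mathbf U+\OO(a)$. Acting on smooth functions, $\mathbf p$ is therefore $\OO(a^2)$ for the disk and $\OO(a)$ for the strip, at any fixed $\rho$. Projecting it on $\mathbf W$ and integrating by parts gives (\ref{general}). As $\rho\to1$, $\mathcal M$ tends to the identity and (\ref{general}) becomes $-\epsilon\oint_{\p\omega}\langle\mathbf W^\dagger\mathbf D\,\p_n\mathbf U\rangle\,\dd l$ with $\epsilon=\ln\rho$, which is the force of~\cite{BDB}.

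\end{document}
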